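\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\title{Poisson Statistics and Their Saturation in Long Rectangle Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the levels $m^2+\alpha n^2$ of a long rectangle billiard are Poissonian at energies $E$ with $E/\alpha\to\infty$ and $E=\alpha^{1+o(1)}$. This holds for every $\alpha$, rational values included, and without averaging over $\alpha$. It covers $P(S)$, $E(k,L)$ and, away from the channel thresholds, the correlations of all orders. We also find the exact functions which describe the saturation of the number variance and of the $\Delta$ statistics. The limit $E\to\infty$ at fixed $\alpha$ is not settled here.
\end{abstract}

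\section{Introduction}

Energy levels of chaotic systems are expected to follow random matrix theory \cite{BGS}, and those of generic integrable systems a Poisson process \cite{BT}. Robnik and Veble \cite{RV} tested the second expectation numerically on the rectangle billiard. They found Poissonian behaviour except for a rational squared ratio of sides $\alpha$, and except on energy ranges beyond the scale $L_{\max}$ of the shortest periodic orbit.

The published proofs reach only low orders. The pair correlation is Poissonian for almost all flat tori \cite{Sa} and for Diophantine rectangles \cite{EMM}. It now comes with a polynomial error term \cite{LMW}, and it is known for Diophantine boxes in three dimensions \cite{KMW}. The triple correlation is known on average over flat tori \cite{ABR}. At long range there is the theory of saturation \cite{Be,BL}, and a Gaussian law for $L=E^{1/2-o(1)}$ \cite{HR,Wi}. The spacing law $e^{-S}$ depends on correlations of every order, and we know of no published proof of it for rectangles.

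In this work we prove all the statistics considered in \cite{RV} when the rectangle grows longer as the energy increases. The spectrum is a union of about $N=\sqrt{E/\alpha}$ regular sequences, one for each transverse mode. We show that any fixed number of them become independent, with an error small enough to be summed over all choices, provided that $N=\alpha^{o(1)}$. No Diophantine condition is needed. This regime is different from that of \cite{Sa,EMM}, and our theorems do not contain theirs.

Superpositions of independent spectra go back to Berry and Robnik \cite{BR}. Closest to our work, Barra and Gaspard \cite{BG} treated a fixed number of incommensurate equidistant sequences by a linear flow on a torus, and observed the Poisson limit as this number is increased afterwards. Here it grows with the energy, and no incommensurability is assumed. The use of a Vandermonde system together with van der Corput's lemma is borrowed from work on sequences modulo one \cite{TY}. The passage from finitely many correlations to nearly exponential gaps is also standard there, see \cite{LRT}.

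\section{Definitions}

Let $x_1\le x_2\le\dots$ be an unfolded spectrum, counted with multiplicity, and let ${\cal N}(x)$ be its staircase function. We choose a range of the $x$ axis and write $\langle\cdot\rangle$ for the uniform average over $x$ in this range.

We describe the level spacing distribution $P(S)$ by its tail $T(S)$, the number of spacings in the range which exceed $S$, divided by the number of levels in the range. The Poissonian value is
\begin{equation}
T_{\rm Poisson}(S)=e^{-S}.
\end{equation}

The spectral rigidity is
\begin{equation}
\Delta(L)=\frac1L\Big\langle\min_{A,B}\int_x^{x+L}[{\cal N}(y)-Ay-B]^2dy\Big\rangle .
\end{equation}
The number of levels in $(x,x+L]$ is denoted by $n(x,L)$, and its variance by $\Sigma^2(L)$. The Poissonian values are $\Delta=L/15$ and $\Sigma^2=L$.

The probability that $n(x,L)=k$ is $E(k,L)$, with
\begin{equation}
E_{\rm Poisson}(k,L)=\frac{L^k}{k!}e^{-L}.
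\end{equation}

Finally, for intervals $I_1,\dots,I_k$, the $k$-level correlation $R_k(I_1,\dots,I_k)$ is the average number of $k$-tuples of distinct indices $j_1,\dots,j_k$ with $x_{j_i}-x\in I_i$ for each $i$. Its Poissonian value is $|I_1|\cdots|I_k|$.

\section{Results}

We consider the spectrum
\begin{equation}
E_{m,\nu}=m^2+\alpha\nu^2,\qquad m=1,2,\dots,\qquad \nu=\beta,\ \beta+1,\dots,
\end{equation}
where $0<\beta\le1$. The rectangle is $\beta=1$; the other values serve for Corollary \ref{c2}. Put $\lambda=\sqrt\alpha$ and $t=E/\alpha$. The Thomas--Fermi unfolding is $x=\pi\lambda t/4$, so averages over $x$ and over $t$ agree.

The levels with a given $\nu$ form a \emph{channel}. It opens at the threshold $t=\nu^2$, and its levels are the points where the phase
\begin{equation}
\varphi_\nu(t)=\lambda\sqrt{t-\nu^2}
\end{equation}
is a positive integer.

Let $N\ge10$ be real. We average either over the \emph{window} $N^2\le t\le N^2+1$ or over the \emph{full range} $N^2\le t\le 2N^2$. The window is \emph{regular} if $|N^2-\nu^2|\ge N^{2/3}$ for all $\nu$. Set
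\begin{equation}
A_K=4(K+2)(K+5).
\end{equation}
Implied constants never depend on $\alpha$, $\beta$ or $N$.

\begin{theorem}\label{t1}
Let $K\ge1$ be an integer, let $L_0\ge1$, and suppose that $\alpha\ge(2N)^{A_K}$.

(a) In every regular window, for $k\le K$ and intervals $I_i\subset[-L_0,L_0]$,
\begin{equation}\label{corr}
R_k(I_1,\dots,I_k)=|I_1|\cdots|I_k|+O_{K,L_0}(N^{-1/3}).
\end{equation}

(b) In every regular window, and also in the full range, for $0\le L\le L_0$ and $0\le S\le L_0-1$,
\begin{equation}
\sum_{k\ge0}\Big|E(k,L)-\frac{L^k}{k!}e^{-L}\Big|\le\varepsilon,\qquad |T(S)-e^{-S}|\le4\sqrt\varepsilon,
\end{equation}
where $\varepsilon=2(2L_0)^K/K!+C_{K,L_0}N^{-1/3}$.
\end{theorem}

Thus the $k$-level correlation is Poissonian up to energies $\alpha^{1+c/k^2}$, with an absolute $c>0$. Letting first $N$ and then $K$ tend to infinity, we obtain the full Poisson law.

\begin{corollary}\label{c1}
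Take any sequence of rectangles and energies with $E/\alpha\to\infty$ and $\log E/\log\alpha\to1$. For the levels in $[E,2E]$, the spacing distribution converges to $e^{-S}dS$, and $E(k,L)\to E_{\rm Poisson}(k,L)$ for all $k$ and $L$.
\end{corollary}

In particular, $\alpha$ may run through the integers. Some upper limit on the energy is then necessary, since at fixed rational $\alpha$ the spacing distribution eventually collapses to $\delta(S)$; see \cite{CK} for the square.

There is also a consequence for rectangles of fixed shape.

\begin{corollary}\label{c2}
Fix any $\alpha_0>0$ and let $E\to\infty$. Let $q$ be an integer with $q=o(\sqrt E)$ and $q=E^{1/2-o(1)}$. Divide the levels $m^2+\alpha_0n^2\in[E,2E]$ into $q$ classes according to $n$ modulo $q$. Each class, unfolded separately, has Poissonian $P(S)$ and $E(k,L)$ in the limit, uniformly over the classes.
\end{corollary}

Indeed, the class $n\equiv r$, with $1\le r\le q$, is our spectrum with $\alpha=\alpha_0q^2$ and $\beta=r/q$.

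The proof of Theorem \ref{t1} rests on three lemmas. In them the window is regular, and $\nu$ runs over the open channels $\nu<N$, of which there are at most $N+1$. No threshold lies within distance $1$ of the window. The unfolded density of the channel $\nu$ is
\begin{equation}
w_\nu(t)=\frac{4}{\pi\lambda}\varphi_\nu'(t)=\frac{2}{\pi\sqrt{t-\nu^2}} .
\end{equation}
We write $\nu=\sqrt t\,\sin\theta_\nu$ with $0<\theta_\nu<\pi/2$.

\begin{lemma}\label{l1}
For $t$ in the window and $0\le\theta\le\pi/2$,
\begin{equation}
\max_\nu w_\nu\ll N^{-1/3},\qquad \sum_{\theta_\nu\le\theta}w_\nu=\frac{2\theta}{\pi}+O(N^{-1/3}).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is the regularity of the window. The function $w(y)=\frac2\pi(t-y^2)^{-1/2}$ is increasing. Its sum over the channels up to $\nu$ therefore differs from $\int_0^\nu w$ by at most $w(\nu)\ll N^{-1/3}$. Its integral over any subinterval of $[0,\sqrt t]$ of length at most $1$ is $O(N^{-1/2})$. Finally, its integral over $[0,\sqrt t\sin\theta]$ is $2\theta/\pi$.
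\end{proof}

The next lemma replaces a Diophantine condition. An integer combination of phases may be stationary somewhere, but it cannot be stationary to high order.

\begin{lemma}\label{l2}
Let $\nu_1,\dots,\nu_k$ be distinct open channels and $h\in\mathbb Z^k\setminus\{0\}$. For every subinterval $J$ of the window,
\begin{equation}
\Big|\int_J\exp\Big(2\pi i\sum_{l=1}^k h_l\varphi_{\nu_l}(t)\Big)dt\Big|\ll_k N^4\lambda^{-1/(k+1)} ,
\end{equation}
uniformly in $h$.
\end{lemma}

\begin{proof}
Put $\Phi(t)=\sum_l h_l\sqrt{t-\nu_l^2}$ and $y_l=(t-\nu_l^2)^{-1}$, so that $(2N^2)^{-1}\le y_l\le1$. For $r\ge0$,
\[
\Phi^{(r+2)}(t)=\gamma_r\sum_l h_l\,y_l^{r+3/2},
\]
with constants $|\gamma_r|\ge1/4$. Choose $p$ with $h_p\ne0$, and expand $\prod_{l\ne p}(y-y_l)=\sum_{r=0}^{k-1}a_ry^r$. Then $\sum|a_r|\le2^{k-1}$, and
\[
\sum_{r=0}^{k-1}\frac{a_r}{\gamma_r}\Phi^{(r+2)}(t)=h_p\,y_p^{3/2}\prod_{l\ne p}(y_p-y_l).
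\]
Since $|y_p-y_l|=|\nu_p^2-\nu_l^2|\,y_py_l\ge(2N^2)^{-2}$, at every point of the window we have
\begin{equation}\label{vand}
\max_{2\le j\le k+1}|\Phi^{(j)}(t)|\ge\mu:=2^{-k-1}(2N^2)^{-2k}.
\end{equation}

Any solution of $|\Phi^{(r+2)}(t)|=\mu$, with $0\le r<k$, is a zero of
\[
\prod_{\sigma\in\{\pm1\}^k}\Big(\mu-\gamma_r\sum_l\sigma_lh_l(t-\nu_l^2)^{-r-3/2}\Big).
\]
This product is even in each square root, so it is a rational function of $t$ of degree $O_k(1)$. It does not vanish identically, because it tends to $\mu^{2^k}$ as $t\to\infty$. These solutions therefore cut $J$ into $O_k(1)$ intervals. By (\ref{vand}), on each of them there is a single $j\in[2,k+1]$ with $|\Phi^{(j)}|\ge\mu$ throughout.

Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} states that $|\int e^{iF}|\le C_j\Lambda^{-1/j}$ on any interval where $|F^{(j)}|\ge\Lambda$, for $j\ge2$. If $\lambda\mu\ge1$, it bounds our integral by $O_k((\lambda\mu)^{-1/(k+1)})$. If $\lambda\mu<1$, the same bound holds because $|J|\le1$. Since $\mu^{-1/(k+1)}\ll_kN^4$, the lemma follows.
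\end{proof}

We can now replace the phases by independent random variables $U_\nu$, uniform on $[0,1)$. Their expectation is denoted by $\mathbb E$.

\begin{lemma}\label{l3}
Suppose that $\alpha\ge N^{A_K}$. Let $k\le K$, and let $\nu_1,\dots,\nu_k$ be open channels, not necessarily distinct. Let
\[
F_i(\varphi,t)=\lfloor\varphi+b_i(t)\rfloor-\lfloor\varphi+a_i(t)\rfloor-c_i(t),
\]
where $|F_i|\le1$ and $|a_i'|,|b_i'|,|c_i'|\le N^2$ on the window. Then
\begin{equation}
\Big\langle\prod_{i=1}^kF_i(\varphi_{\nu_i}(t),t)\Big\rangle=\Big\langle\mathbb E\prod_{i=1}^kF_i(U_{\nu_i},t)\Big\rangle+O_K(N^{-K-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $d\le K$ be the number of distinct channels among the $\nu_i$. Divide the window into $Q=\lceil\lambda^{1/(2K+4)}\rceil$ equal pieces. The hypothesis gives $Q\ge N^{K+5}$.

Fix a piece, and let $\rho$ be the distribution on $(\mathbb R/\mathbb Z)^d$ of the $d$ phases, for $t$ uniform in this piece. The Erd\H os--Tur\'an--Koksma inequality \cite{DT} states that, for every box $B$ and every integer $H\ge1$,
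\[
|\rho(B)-{\rm vol}\,B|\ll_d\frac1H+\sum_{0<\|h\|_\infty\le H}\frac{|\hat\rho(h)|}{\prod_l\max(1,|h_l|)} .
\]
Lemma \ref{l2} gives $|\hat\rho(h)|\ll QN^4\lambda^{-1/(d+1)}$. With $H=\lceil\lambda\rceil$, the powers of $\log\lambda$ are absorbed by a small change of exponent:
\begin{equation}\label{disc}
|\rho(B)-{\rm vol}\,B|\ll_KQN^4\lambda^{-1/(K+2)}\ll N^4/Q .
\end{equation}

Write $G(\cdot,t)=\prod_iF_i(\cdot,t)$, a function on the torus. Let $t_*$ be the left end of the piece and $\eta=N^2/Q$. The function $G(\cdot,t_*)$ is bounded by $1$ and is constant on each of $O_K(1)$ boxes which partition the torus. By (\ref{disc}), its integrals against $\rho$ and against the volume differ by $O_K(N^4/Q)$.

Let $\cal B$ be the set where some $\varphi_{\nu_i}+a_i(t_*)$ or $\varphi_{\nu_i}+b_i(t_*)$ is within $\eta$ of an integer. It is a union of $2k$ boxes, each of volume at most $2\eta$. Outside $\cal B$ no integer part changes when $t_*$ is replaced by $t$, so
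\[
|G(\cdot,t)-G(\cdot,t_*)|\le k\eta+2\cdot{\bf 1}_{\cal B}.
\]
By (\ref{disc}), freezing $t$ at $t_*$ in the second argument of $G$ costs $O_K(N^4/Q)$ on either side of the claim. Averaging over the pieces finishes the proof.
\end{proof}

To count levels we use, for $|a|\le N^2$, the phase increments
\[
s_\nu(a)=\varphi_\nu\big(t+4a/(\pi\lambda)\big)-\varphi_\nu(t).
\]
The number of levels of the channel $\nu$ in $x+(a,b]$ is
\begin{equation}\label{count}
X_\nu(a,b]=\lfloor\varphi_\nu+s_\nu(b)\rfloor-\lfloor\varphi_\nu+s_\nu(a)\rfloor .
\end{equation}
Under the hypothesis of Lemma \ref{l3}, the shift in $t$ is at most $1/N$. The mean value theorem gives
\begin{equation}\label{incr}
s_\nu(b)-s_\nu(a)=(b-a)w_\nu\,(1+O(N^{-1})),\qquad |\partial_ts_\nu(a)|\ll|a|\,w_\nu N^{-2/3}.
\end{equation}
It also gives $|\partial_ts_\nu(a)|\le N^2/\pi$, so these shifts and their differences are admissible in Lemma \ref{l3}. When $\varphi_\nu$ is replaced by $U_\nu$, the expectation of (\ref{count}) is $s_\nu(b)-s_\nu(a)$.

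\begin{proof}[Proof of Theorem \ref{t1}]
We may assume that $N$ is large in terms of $K$ and $L_0$. The endpoints of the intervals do not affect the averages.

(a) By Lemma \ref{l1} and (\ref{incr}), each channel has at most one level in $x+[-L_0,L_0]$. Distinct levels thus belong to distinct channels. We apply Lemma \ref{l3}, with $c_i=0$, to each of the $O(N^k)$ tuples of channels:
\[
R_k=\sum_{\nu_i\ \rm distinct}\Big\langle\prod_iX_{\nu_i}(I_i)\Big\rangle
=\prod_i|I_i|\ \Big\langle\sum_{\nu_i\ \rm distinct}\prod_iw_{\nu_i}\Big\rangle+O(N^{-1}).
\]
The last sum is $(\sum_\nu w_\nu)^k+O_k(\max_\nu w_\nu)=1+O(N^{-1/3})$ by Lemma \ref{l1}. This proves (\ref{corr}).

(b) Consider first a regular window. Taking all $I_i=(0,L]$ in (\ref{corr}), we get
\begin{equation}\label{fact}
\Big\langle\binom{n(x,L)}{j}\Big\rangle=\frac{L^j}{j!}+O(N^{-1/3}),\qquad j\le K .
\end{equation}
For integers $n\ge0$ and $0\le k<K$, Bonferroni's inequalities give
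\[
\Big|{\bf 1}_{n=k}-\sum_{j=k}^{K-1}(-1)^{j-k}\binom jk\binom nj\Big|\le\binom Kk\binom nK .
\]
Also ${\bf 1}_{n\ge K}\le\binom nK$. Summed over all $k$, the truncation errors are at most $2^K\binom nK$. We apply this to $n(x,L)$ and to a Poisson variable of mean $L$, and compare the two by (\ref{fact}). This gives the bound for $E(k,L)$.

Next, divide the full range into unit windows and a remainder of length less than $1$. Each window starts at some $N'^2$ with $N\le N'\le\sqrt2N$, so that $\alpha\ge N'^{A_K}$, which is all that was used above. There are $O(N)$ thresholds, and each makes $O(N^{2/3})$ windows irregular. The irregular windows are therefore a proportion $O(N^{-1/3})$ of all. Averaging gives the bound for $E(k,L)$ in the full range.

It remains to treat the spacings $S_j$. Let $X\ge\pi\lambda/4$ be the unfolded length of the range and $M$ its number of levels. Then $M=X(1+O(N^{-1/3}))$. For a regular window this follows from Lemma \ref{l1}. For the full range it follows by comparing ${\cal N}=\sum_\nu\lfloor\varphi_\nu\rfloor$ with an integral, which gives ${\cal N}=\pi\lambda t/4+O(\lambda N)$.

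The lowest channel alone has unfolded spacings $O(N)$, so the ends of the range contribute $O(N)$ to the identity
\[
X\,E(0,L)=\sum_j\max(S_j-L,0)+O(N).
\]
Hence, after enlarging $C_{K,L_0}$,
\[
\Big|\int_L^\infty T(S)\,dS-e^{-L}\Big|\le\varepsilon\qquad(0\le L\le L_0).
\]
We may assume that $\eta=\sqrt\varepsilon\le1$. As $T$ is nonincreasing, its average over $[S,S+\eta]$ gives $T(S)\ge e^{-S}-3\eta$. For $S\ge\eta$, its average over $[S-\eta,S]$ gives $T(S)\le e^{-S}+4\eta$. For $S<\eta$ the upper bound follows from $T\le1$.
\end{proof}

Part (a) would be false in the full range. Take $\ell=4/(\pi\lambda)$, one mean spacing. If $t$ lies at most $\ell/2$ below a threshold, the opening channel puts $\gg\sqrt\lambda$ levels into $(t,t+\ell]$. Such $t$ form a proportion $\gg1/(\lambda N)$ of the range. Therefore $R_k((0,1],\dots,(0,1])\gg\lambda^{k/2-1}/N$, which diverges for $k\ge3$.

We turn to the long range statistics. Let $\{\delta\}$ denote the fractional part, and put
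\[
V(\delta)=\{\delta\}(1-\{\delta\}),\qquad v(\delta)=V(\delta)/\delta,\qquad v(0)=1 .
\]
The function $v$ is continuous on $[0,\infty)$, with values in $[0,1]$. Define
\begin{equation}
f(u)=\frac2\pi\int_0^{\pi/2}v\Big(\frac{2u}{\pi\cos\theta}\Big)d\theta,\qquad
g(u)=2\int_0^1(1-2r+r^3)\,r\,f(ru)\,dr .
\end{equation}

\begin{theorem}\label{t2}
Fix $u_0>0$. Let $N\to\infty$ through regular windows, with $\alpha\ge N^{112}$. Uniformly for $1\le L\le u_0N$,
\begin{equation}
\Sigma^2(L)=L\,[f(L/N)+o(1)],\qquad \Delta(L)=L\,[g(L/N)+o(1)] .
\end{equation}
If also $\log\alpha/\log N\to\infty$ and $L\to\infty$, then
\[
\frac{n(x,L)-\langle n(x,L)\rangle}{\sqrt{L\,f(L/N)}}
\]
converges in distribution to a standard Gaussian variable.
\end{theorem}

\begin{proof}
For $0\le a<b\le L$, put
\[
\delta_\nu=s_\nu(b)-s_\nu(a),\qquad Y(a,b)=\sum_\nu\big(X_\nu(a,b]-\delta_\nu\big).
\]
Each summand has the form required in Lemma \ref{l3}. When $\varphi_\nu$ is replaced by $U_\nu$, it has mean $0$ and variance $V(\delta_\nu)$. Since $A_2=112$, the lemma with $K=2$ gives
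\[
\langle Y(a,b)\rangle=O(N^{-1}),\qquad
\langle Y(a,b)^2\rangle=\Big\langle\sum_\nu\delta_\nu v(\delta_\nu)\Big\rangle+O(N^{-1}).
\]

Put $u=(b-a)/N$. By (\ref{incr}), $\delta_\nu=2u(1+O(N^{-1}))/(\pi\cos\theta_\nu)$. By Lemma \ref{l1}, the weights $\delta_\nu/(b-a)$ at the points $\theta_\nu$ converge to the measure $\frac2\pi d\theta$. The functions $\theta\mapsto v(2u/(\pi\cos\theta))$, for bounded $u$, are bounded by $1$ and are equicontinuous on compact subsets of $[0,\pi/2)$. Hence, uniformly in $t$, $a$ and $b$,
\begin{equation}\label{var}
\sum_\nu V(\delta_\nu)=(b-a)\Big[f\Big(\frac{b-a}N\Big)+o(1)\Big].
\end{equation}

Now $n(x,L)=\sum_\nu s_\nu(L)+Y(0,L)$. By (\ref{incr}), the first term varies over the window by $O(LN^{-2/3})=o(\sqrt L)$. This proves the formula for $\Sigma^2$.

For the rigidity, let ${\cal Q}(Z)$ be the squared distance in $L^2[0,1]$ from $Z$ to the linear functions. With $p(s)=\sqrt3(2s-1)$,
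\begin{equation}\label{quad}
{\cal Q}(Z)=\frac12\int_0^1\!\!\int_0^1\big(1+p(s)p(s')\big)\big(Z(s)-Z(s')\big)^2ds\,ds' ,
\end{equation}
as one sees by expanding the square. We have
\[
{\cal N}(x+sL)={\cal N}(x)+\sum_\nu s_\nu(sL)+Y(0,sL).
\]
By Taylor's formula, the middle term is linear in $s$ up to $O(L^2/\lambda)=O(N^{-1})$. Since $\sqrt{\cal Q}$ is a seminorm which vanishes on linear functions, it is enough to average (\ref{quad}) for $Z(s)=Y(0,sL)$. Its increments are the variables $Y(s'L,sL)$, whose second moments are given by (\ref{var}). Finally,
\[
\int_0^{1-r}\big(1+p(s)p(s+r)\big)ds=2(1-2r+r^3),
\]
which is the usual kernel connecting $\Delta$ with $\Sigma^2$ \cite{Me}. This proves the formula for $\Delta$.

Under the additional hypothesis, Lemma \ref{l3} applies eventually with every fixed $K$. Each fixed moment of $Y(0,L)$ then agrees, up to $O(N^{-1})$, with the average over $t$ of the same moment of a sum of independent centred variables bounded by $1$. The variance $\sigma^2$ of that sum is given by (\ref{var}). It tends to infinity because $f$ is continuous and positive. The cumulant of order $j\ge3$ is $O_j(\sigma^2)=o(\sigma^j)$. The normalized moments therefore converge to the Gaussian ones, and the method of moments completes the proof.
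\end{proof}

We have $f(0)=1$ and $g(0)=1/15$, so both statistics are Poissonian for all $1\le L=o(N)$. For $u>0$ we have $f(u)<1$. Thus, once $L$ is comparable with $N$, the distribution $E(k,L)$ is narrower than the Poissonian one by the factor $\sqrt{f(L/N)}$. A narrowing of this kind was seen numerically in \cite{RV}.

The saturation values follow from
\[
uf(u)=\int_0^{\pi/2}V\Big(\frac{2u}{\pi\cos\theta}\Big)\cos\theta\,d\theta .
\]
The periodic function $V$ has mean $1/6$. The substitution $y=1/\cos\theta$ and the Riemann--Lebesgue lemma give $uf(u)\to1/6$ as $u\to\infty$, and dominated convergence then gives $ug(u)\to1/12$. Hence $\Sigma^2$ levels off at $N/6$ and $\Delta$ at $N/12$.

The scale $N$ belongs to the periodic orbit which runs along the rectangle. The shortest orbit runs across it, and its scale is $\sqrt\alpha$ times larger. In a long rectangle the Poissonian range therefore ends far below $L_{\max}$.

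\section{Conclusion}

At energies $E=\alpha^{1+o(1)}$ with many open channels, every rectangle has the Poissonian $P(S)$ and $E(k,L)$. Rational $\alpha$ are no exception in this range. The departure from Poisson statistics at large $L$ is described exactly by the functions $f$ and $g$.

We have not proved the Berry--Tabor conjecture for a fixed rectangle as $E\to\infty$. Correlations of order $K$ require $\alpha\ge(2N)^{A_K}$ in our argument, so all orders are reached only when $\log\alpha/\log N\to\infty$. For a fixed shape we obtain only the Poisson law within each class of Corollary \ref{c2}. The correlations among all these classes remain open.

The proof also bears on the Berry--Robnik picture \cite{BR}, in which the components of a spectrum are assumed to be independent. Lemma \ref{l3} derives this independence, to every fixed order, for an explicit spectrum whose number of components grows with the energy.

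\end{document}
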